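\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Global Torelli theorems for Prym varieties and Hitchin fibres]{Global Torelli theorems for Prym varieties of ramified coverings and for Hitchin fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi : S \to C$ be a degree $n$ covering of a curve of positive genus, with ramification divisor of degree $r$. We prove that the polarised Prym variety of $\pi$ determines $\pi$ in the following cases: (i) $n \ge 3$, there are no intermediate coverings and $r > 2n(n-1)$, (ii) $n \ge 3$, $\pi$ is a general simply branched covering with full monodromy and $r > 6(n-1)$, (iii) $\pi$ is a smooth spectral covering for the $SL(n,\mathbb{C})$ Hitchin system on a curve of genus at least $3$. The first case extends the global Prym-Torelli theorem of Naranjo and Ortega from double coverings to all degrees. The last shows that a single smooth Hitchin fibre determines the curve, the rank and, up to scaling, the point of the Hitchin base. These results follow from a stronger one: the Prym variety occurs as a polarised subvariety of only one Jacobian.
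\end{abstract}


\maketitle

\section{Introduction}

A covering $\pi : S \to C$ of smooth complex projective curves has a Prym variety $P$, the identity component of the kernel of the norm map $\Nm : JS \to JC$. The principal polarisation of $JS$ restricts to a polarisation $\Xi$ of $P$, and the Prym-Torelli problem asks whether $(P,\Xi)$ determines $\pi$. For \'etale double coverings of curves of genus at least $7$ this is true generically, by Friedman-Smith \cite{fs} and Kanev \cite{kan}, while Donagi's tetragonal construction \cite{don} shows that there are exceptions. Prym varieties of coverings of higher degree arise naturally as the smooth fibres of the Hitchin system \cite{hit,bnr}. These coverings are highly ramified and in general have no symmetry.\\

In this paper we prove a global Prym-Torelli theorem for coverings of any degree, over any curve of positive genus, provided there is enough ramification. It applies in particular to every smooth fibre of the $SL(n,\mathbb{C})$ Hitchin system on a curve of genus at least $3$. Throughout, $n \ge 2$ is the degree of $\pi$, $g \ge 1$ is the genus of $C$ and $r$ is the degree of the ramification divisor.\\

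The closest earlier result concerns double coverings. It was preceded by generic Torelli theorems of Marcucci-Pirola \cite{mp} and others.

\begin{theorem}[Ikeda \cite{ike} for $g=1$, Naranjo-Ortega \cite{no}]\label{thmno}
For $g \ge 1$ and $r \ge 6$, a double covering of a curve of genus $g$ with $r$ branch points is determined by its polarised Prym variety. For $r = 2$ and $r=4$ the Prym map has positive dimensional fibres.
\end{theorem}

In higher degree, the Torelli theorems known to us are for Galois coverings and use the action of the Galois group on $P$. Bor\'owka and Shatsila \cite{bs} recently proved generic injectivity of the Prym map for \'etale cyclic coverings with $g \ge 7$. Global injectivity is known for various cyclic and Klein coverings of hyperelliptic curves \cite{bnos,bo,sha}. For ramified cyclic coverings, Lange and Ortega \cite{lo} showed that the differential of the Prym map is injective in most cases. We require no group action and place no restriction on $C$. Our hypothesis is the following:

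\begin{definition}\label{defwell}
The covering $\pi$ is {\em well ramified} if $r > 6(n-1)$ and $h^0(S,\pi^*M) = 3$ for a general line bundle $M$ of degree $g+2$ on $C$.
\end{definition}

The second condition says that every section of $\pi^*M$ comes from $C$. We will show that the following three classes of coverings are well ramified.\\

{\bf 1. Coverings with large ramification.} Suppose that $n \ge 3$ and that, for every factorisation $S \to C_1 \to C$ of $\pi$ in which $C_1 \to C$ has degree $m > 1$, the ramification divisor of $C_1 \to C$ has degree greater than $2m(m-1)$. Here $C_1 = S$ is allowed. Then $\pi$ is well ramified (Proposition \ref{propcriterion}). If there are no intermediate coverings, for instance if $n$ is prime, the condition is just $r > 2n(n-1)$.\\

{\bf 2. General simply branched coverings.} For even $r > 0$, let $\mathcal{H}_{g,n,r}$ be the Hurwitz space of degree $n$ coverings of curves of genus $g$ with $r$ simple branch points and monodromy group $\mathfrak{S}_n$. If $r > 6(n-1)$, the well ramified coverings form a dense open subset of $\mathcal{H}_{g,n,r}$ (Lemma \ref{lemgeneral}).\\

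{\bf 3. Spectral coverings.} Let $N$ be a line bundle on $C$ and let $a = (a_2 , \dots , a_n)$, where $a_j \in H^0(C,N^j)$. The equation $\lambda^n + a_2 \lambda^{n-2} + \dots + a_n = 0$ defines a curve $S_a$ in the total space of $N$. If $S_a$ is smooth, $\deg N \ge 3$ and $(n , \deg N) \neq (2,3)$, then $S_a \to C$ is well ramified (Proposition \ref{propspectral}).\\

Our main theorem says that the Prym variety of a well ramified covering lies in only one Jacobian, and does so in essentially one way.

\begin{theorem}\label{thmmain}
Let $\pi : S \to C$ be well ramified and let $i : P \to JS$ be the inclusion of its Prym variety. Let $S'$ be any smooth connected projective curve and let $i' : P \to JS'$ be an injective homomorphism which pulls back the principal polarisation of $JS'$ to $\Xi$. Then there is an isomorphism $\phi : S' \to S$ such that
\begin{equation*}
i' = \pm \, \phi^* \circ i.
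\end{equation*}
If $n \ge 3$, then $\phi$ and the sign are unique.
\end{theorem}

The curve $S'$ is not assumed to be a covering of another curve, nor to have the same genus as $S$. By an isomorphism from a covering $\pi' : S' \to C'$ to $\pi$ we mean an isomorphism $S' \to S$ which descends to an isomorphism $C' \to C$.

\begin{corollary}\label{cortorelli}
Let $\pi$ be well ramified and let $\pi' : S' \to C'$ be any covering, with Prym variety $(P',\Xi')$. If $g = 1$, assume that $\pi'$ has degree $n$. Then every isomorphism $(P,\Xi) \to (P',\Xi')$ is induced, up to sign, by an isomorphism of coverings. Moreover, for $n \ge 3$ we have $\Aut(P,\Xi) = \{ \pm 1 \} \times \Aut(\pi)$.
\end{corollary}

Let $\mathcal{P}_{g,n,r}$ be the Prym map from $\mathcal{H}_{g,n,r}$ to the moduli space of polarised abelian varieties. Differentials of such maps are understood on the moduli stacks. The first two classes above lead to our second main theorem.

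\begin{theorem}\label{thmhurwitz}
Let $g \ge 1$ and $n \ge 3$.
\begin{enumerate}
\item{If $r > 2n(n-1)$, then $\mathcal{P}_{g,n,r}$ is injective and its differential is everywhere injective.}
\item{If $r > 6(n-1)$, then $\mathcal{P}_{g,n,r}$ is generically injective.}
\end{enumerate}
\end{theorem}

Neither bound depends on $g$. For $n=2$ the inequality in (1) is the sharp bound of Theorem \ref{thmno}.\\

The third class contains the cyclic coverings $\lambda^n + a_n = 0$ studied in \cite{lo}, and we find that their Prym map is injective when $n \ge 3$ and there are at least $3n$ branch points. It also contains the spectral coverings of the Hitchin system, for which $N$ is the canonical bundle $K_C$. Let $\mathcal{A}_n^{\rm reg}(C) \subset \bigoplus_{j=2}^n H^0(C,K_C^j)$ be the set of $a$ for which $S_a$ is smooth. The Hitchin fibre over $a$ is a torsor under the Prym variety $(P_a,\Xi_a)$ of $S_a \to C$.

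\begin{theorem}\label{thmhitchin}
Let $C$ have genus at least $3$, let $C'$ have genus at least $2$, and let $a \in \mathcal{A}_n^{\rm reg}(C)$, $a' \in \mathcal{A}_{n'}^{\rm reg}(C')$, where $n,n' \ge 2$. Then $(P_a , \Xi_a) \cong (P_{a'} , \Xi_{a'})$ if and only if $n = n'$ and there exist an isomorphism $\tau : C' \to C$ and $c \in \mathbb{C}^*$ with $a'_j = c^j \tau^* a_j$ for all $j$.
\end{theorem}

We do not know whether the bounds in Theorem \ref{thmhurwitz} are optimal, and our method does not cover the Hitchin system in genus $2$. Some condition on intermediate coverings is necessary: we give examples of fixed degree, with $g=1$ and $r$ arbitrarily large, in which the Prym variety does not determine the covering.\\

Section \ref{secprym} reviews Prym varieties and records the first consequences of Definition \ref{defwell}. In Section \ref{sectwists} we study the sections of a vector bundle twisted by a general line bundle. We show in \textsection \ref{secgrowth} how their growth detects subbundles, and we use this in \textsection \ref{seccriterion} to treat the first class of coverings. In Section \ref{secmult} we consider the order to which the linear system $|\Xi|$ vanishes at a point of $P$. This function is intrinsic to $(P,\Xi)$, but it can be computed in any Jacobian containing $P$. It follows that translation by the difference of two points of $S'$ changes it by at most $1$, and we deduce that a general such difference is represented by a unique effective divisor of degree $n$ on $S$. Two earlier ideas enter here. Naranjo and Ortega \cite{no} recover a double covering from the base locus of $|\Xi|$, which they determine completely. Welters \cite{wel} describes the surface $X - X$ in a Jacobian $JX$ through the translations that carry the singular locus of the theta divisor into the theta divisor. Our argument does not require a description of the base locus, which in higher degree would involve the semistable bundles without a theta divisor.\\

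In Section \ref{secproof} we prove Theorem \ref{thmmain}. The divisors found in Section \ref{secmult} give a correspondence between $S'$ and $S$ over $C$, and the equality of polarisations forces this correspondence, or its complement, to be the graph of an isomorphism. Section \ref{secdiff} proves the corresponding infinitesimal statement. Section \ref{secapp} contains the proofs of Theorems \ref{thmhurwitz} and \ref{thmhitchin}, followed by the counterexamples.

\section{Prym varieties and coverings}\label{secprym}

Curves are smooth, connected and projective over $\mathbb{C}$ unless stated otherwise. We often write the tensor product of line bundles additively.

\subsection{Polarised subvarieties of Jacobians}\label{secsub}

We recall some standard facts from \cite[Chapters 2, 11 and 12]{bl}. Let $(P,\Xi)$ be a polarised abelian variety, $Q = \Pic^0(P)$ its dual and $\varphi_\Xi : P \to Q$ the isogeny given by $\Xi$. For a curve $X$, an {\em embedding} of $(P,\Xi)$ in $JX$ is an injective homomorphism $i : P \to JX$ which pulls back the principal polarisation to $\Xi$. Identifying $JX$ with its dual by the principal polarisation, the dual of $i$ is a surjection
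\begin{equation*}
q : JX \to Q, \qquad q \circ i = \varphi_\Xi.
\end{equation*}
Its kernel $B$ is connected and is the abelian subvariety complementary to $P$. The addition map $P \times B \to JX$ is an isogeny.\\

Let $i' : P \to JX'$ be a second embedding, with dual $q'$. A homomorphism $f : JX' \to JX$ has a dual $f^\dagger : JX \to JX'$, and
\begin{equation}\label{equdual}
q \circ f = q' \quad \Longleftrightarrow \quad f^\dagger \circ i = i'.
\end{equation}
If $f$ is induced by a correspondence, then $f^\dagger$ is induced by the transposed correspondence.

\subsection{Well ramified coverings}\label{secwell}

Let $\pi : S \to C$ be a covering of degree $n \ge 2$, where $C$ has genus $g \ge 1$. Put $\delta = r/2$, so that the genus $g_S$ of $S$ satisfies $g_S - 1 = n(g-1) + \delta$. The trace gives a splitting
\begin{equation*}
\pi_* \mathcal{O}_S = \mathcal{O}_C \oplus \mathcal{E},
\end{equation*}
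where $\mathcal{E}$, the dual of the Tschirnhausen bundle, has rank $n-1$ and degree $-\delta$. Thus $\pi$ is well ramified if and only if $\delta > 3(n-1)$ and $H^0(\mathcal{E} \otimes M) = 0$ for general $M \in \Pic^{g+2}(C)$.\\

Apply \textsection \ref{secsub} to the Prym variety $i : P \to JS$. Then $B = \pi^* JC$ and $Q = JS/B$. A divisor $D$ on $S$ of degree $kn$ has a {\em class}
\begin{equation*}
[D] = q( D - \pi^*M ) \in Q, \qquad M \in \Pic^k(C),
\end{equation*}
which is additive in $D$ and independent of $M$. Let $V = q^* H^0(Q,\Omega^1_Q) \subset H^0(K_S)$. This is the space of holomorphic $1$-forms on $S$ with trace zero, so $V = H^0(C , K_C \otimes \mathcal{E}^*)$. The $1$-forms on $JS$ which restrict to zero on $P$ are those in $\pi^* H^0(K_C)$.

\begin{lemma}\label{lembasic}
Suppose that $\pi$ is well ramified.
\begin{enumerate}
\item{$H^0(\mathcal{E} \otimes M) = 0$ for every line bundle $M$ of degree at most $2$.}
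\item{The map $\pi^* : JC \to JS$ is injective, so $P = \ker(\Nm)$.}
\item{Every effective divisor of degree $2n$ and class $0$ has the form $\pi^*(x_1+x_2)$.}
\item{The bundle $K_C \otimes \mathcal{E}^*$ is generated by $V$.}
\item{For $d = g+1$ or $g+2$ and general $M \in \Pic^d(C)$, we have $H^0(\pi^*M) = \pi^*H^0(M)$ and $h^0(K_S - \pi^*M) = \delta - (n-1)(d-g+1) > 0$.}
\end{enumerate}
\end{lemma}
\begin{proof}
Line bundles of degree at least $g$ are effective. So a line bundle of degree at most $2$ is a subsheaf of every line bundle of degree $g+2$, which proves (1). Hence $H^0(\pi^*M) = \pi^*H^0(M)$ whenever $\deg M \le 2$. Taking $\deg M = 0$ shows that $\pi^*$ is injective, so its dual $\Nm$ has connected kernel. Taking $\deg M = 2$ gives (3). For (4), note that $H^1(K_C \otimes \mathcal{E}^*(-x))$ is dual to $H^0(\mathcal{E}(x)) = 0$. In (5) we have $H^0(\mathcal{E} \otimes M) = 0$ and $H^1(M) = 0$, so $h^1(\pi^*M) = -\chi(\mathcal{E} \otimes M)$.
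\end{proof}

\section{General twists of vector bundles}\label{sectwists}

\subsection{Growth of sections}\label{secgrowth}

For a vector bundle $E$ on $C$ and an integer $d$, define
\begin{equation*}
f_E(d) = \min_{M \in \Pic^d(C)} h^0(E \otimes M), \qquad \rho_E(d) = f_E(d) - f_E(d-1).
\end{equation*}
The minimum is attained on a dense open subset of $\Pic^d(C)$.

\begin{lemma}\label{lemgrowth}
For general $M \in \Pic^d(C)$, the global sections of $E \otimes M$ generate a subsheaf of rank $\rho_E(d)$. The function $\rho_E$ is non-decreasing. If $\rho_E(d) = \rho_E(d+1) = k > 0$, then there is a subbundle $F \subseteq E$ of rank $k$ such that:
\begin{enumerate}
\item{$H^0(F \otimes M) = H^0(E \otimes M)$ and $H^1(F \otimes M) = 0$ for general $M \in \Pic^{d+1}(C)$,}
\item{$H^1(F \otimes M) = 0$ for general $M \in \Pic^{d-1}(C)$.}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_M \subseteq E$ be the smallest subbundle such that $H^0(F_M \otimes M) = H^0(E \otimes M)$. If $(M,x) \in \Pic^d(C) \times C$ is general, then both $M$ and $M(-x)$ are general. Evaluation of $H^0(E \otimes M)$ at $x$ then has rank $f_E(d) - f_E(d-1)$, so $F_M$ has rank $\rho_E(d)$. Since $F_{M(-x)} \subseteq F_M$, the function $\rho_E$ is non-decreasing.\\

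Suppose that $\rho_E(d) = \rho_E(d+1) = k$. For general $(M,x,y) \in \Pic^{d+1}(C) \times C \times C$, comparing ranks gives $F_M = F_{M(-x)} = F_{M(y-x)}$. Repeating this $g$ times, we get
\begin{equation*}
F_M = F_{M(y_1 + \dots + y_g - x_1 - \dots - x_g)}
\end{equation*}
for general $(M,x_1,y_1, \dots , x_g,y_g)$. When $M$ is fixed, the line bundles on the right fill a dense open subset of $\Pic^{d+1}(C)$. Hence $F_M$ is equal to a fixed subbundle $F$ for general $M \in \Pic^{d+1}(C)$.\\

Near such an $M$ the function $h^0(F \otimes M)$ is constant, so every section extends along every first order deformation of $M$. This means that the cup product $H^1(\mathcal{O}_C) \otimes H^0(F \otimes M) \to H^1(F \otimes M)$ is zero. By Serre duality, so is the pairing
\begin{equation*}
H^0(F \otimes M) \otimes H^0(K_C \otimes F^* \otimes M^{-1}) \to H^0(K_C).
\end{equation*}
The sections of $F \otimes M$ generate it at a general point, so the second factor vanishes. This proves (1), and shows that $\chi(F \otimes M) = f_E(d+1)$. Now for general $M' \in \Pic^{d-1}(C)$ we have
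\begin{equation*}
\chi(F \otimes M') = f_E(d+1) - 2k = f_E(d-1) \ge h^0(F \otimes M'),
\end{equation*}
which proves (2).
\end{proof}

\begin{corollary}\label{corline}
Suppose that $f_E(g+1) \ge 1$ and $f_E(g+2) \le 2$. Then $E$ has a line subbundle $F$ of degree $-1$ such that $H^0(F \otimes M) = H^0(E \otimes M)$ for every line bundle $M$ of degree at most $2$.
\end{corollary}
\begin{proof}
Since $f_E(g+1) \ge 1$, the first assertion of Lemma \ref{lemgrowth} gives $\rho_E(g+1) \ge 1$. Also $\rho_E(g+2) \le 1$. Thus $\rho_E(g+1) = \rho_E(g+2) = 1$ and $f_E(g+2) = 2$. We obtain a line subbundle $F$ with $\chi(F \otimes M_1) = 2$ and $H^0(F \otimes M_1) = H^0(E \otimes M_1)$, for general $M_1$ of degree $g+2$. The first equality gives $\deg F = -1$. The second gives the last assertion, because $M$ is a subsheaf of $M_1$.
\end{proof}

\subsection{A numerical criterion}\label{seccriterion}

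We combine Lemma \ref{lemgrowth} with the multiplication in $\pi_*\mathcal{O}_S$. Multiplication is used in a similar way to bound the scrollar invariants of coverings of $\mathbb{P}^1$, see \cite{vem}. We need the linear form of Kneser's theorem, due to Hou, Leung and Xiang \cite{hlx}. It states that if $W_1,W_2$ are non-zero subspaces of a finite separable field extension, $W_1W_2$ is the span of their products and $H$ is the field $\{ h \, | \, hW_1W_2 \subseteq W_1W_2 \}$, then
\begin{equation}\label{equkneser}
\dim W_1W_2 \ge \dim W_1 + \dim W_2 - \dim H.
\end{equation}

\begin{proposition}\label{propcriterion}
Let $n \ge 3$. Suppose that for every factorisation $S \to C_1 \to C$ of $\pi$ in which $C_1 \to C$ has degree $m > 1$, the ramification divisor of $C_1 \to C$ has degree greater than $2m(m-1)$. Then $\pi$ is well ramified.
\end{proposition}
\begin{proof}
We have $r > 2n(n-1) \ge 6(n-1)$, so it remains to show that $f_{\mathcal{E}}(g+2) = 0$. Suppose not. Then $\rho_{\mathcal{E}}(g+2) \ge 1$. Since $\rho_{\mathcal{E}}$ is non-decreasing and bounded, there is a least $d \ge g+2$ with $\rho_{\mathcal{E}}(d) = \rho_{\mathcal{E}}(d+1)$, and this common value $k$ satisfies $k \ge d-g-1$. Let $F \subseteq \mathcal{E}$ be the subbundle of rank $k$ given by Lemma \ref{lemgrowth}. By part (2) of that lemma and Riemann-Roch, every quotient bundle of $F$ has slope at least $g-d \ge -(k+1)$. Tensor products of semistable bundles are semistable, so every quotient bundle of $F^{\otimes t}$ has slope at least $-t(k+1)$.\\

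Let $W \subseteq \mathbb{C}(S)$ be the generic fibre of $\mathcal{O}_C \oplus F$. It is a $\mathbb{C}(C)$-subspace of dimension $k+1$ containing $1$. Its powers $W^t$ increase to a subfield $\mathbb{C}(C_1)$, where $\pi_1 : C_1 \to C$ has some degree $m > 1$. Put $n_t = \dim W^t$, so $n_0 = 1$ and $n_1 = k+1$. We claim that
\begin{equation}\label{equranks}
2n_t \ge (t+1)(k+1) \quad \text{whenever } t \ge 1 \text{ and } n_t < m.
\end{equation}
This is clear for $t=1$. Let $t \ge 2$ with $n_t < m$, and let $H$ be the field stabilising $W^t$. Since $W^{t+1} \neq W^t$, we have $W \not\subseteq H$. So $WH$ is an $H$-vector space strictly containing $H$, and $\dim WH \ge 2 \dim H$. Applying (\ref{equkneser}) to $W^{t-1}$ and $WH$, whose product is $W^t$, we get
\begin{equation*}
n_t - n_{t-1} \ge \dim WH - \dim H \ge \tfrac{1}{2} \dim WH \ge \tfrac{1}{2}(k+1).
\end{equation*}
The claim follows by induction. As a consequence, $t(k+1) \le n_t + n_{t-1} - 1$ whenever $n_{t-1} < n_t$. Indeed this is an equality for $t=1$, and for $t \ge 2$ it follows from (\ref{equranks}) applied to $t-1$.\\

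Let $G_t \subseteq \pi_*\mathcal{O}_S$ be the subbundle with generic fibre $W^t$. Multiplication gives a generically surjective map $F^{\otimes t} \to G_t/G_{t-1}$. Therefore
\begin{equation*}
-\deg(G_t/G_{t-1}) \le t(k+1)(n_t - n_{t-1}) \le n_t(n_t-1) - n_{t-1}(n_{t-1}-1).
\end{equation*}
We have $G_0 = \mathcal{O}_C$ and $G_t = (\pi_1)_*\mathcal{O}_{C_1}$ for large $t$. Summing over $t$ gives $-\deg (\pi_1)_*\mathcal{O}_{C_1} \le m(m-1)$. So the ramification divisor of $\pi_1$ has degree at most $2m(m-1)$, a contradiction.
\end{proof}

\section{The multiplicity function}\label{secmult}

\subsection{Multiplicities of the polarisation}\label{secmult1}

Let $(P,\Xi)$ be a polarised abelian variety and fix a line bundle $\mathcal{L}$ representing $\Xi$. For $x \in P$, let $\nu(x)$ be the least order of vanishing at $x$ of a non-zero section of $\mathcal{L}$. This function is invariant under translation by $\ker \varphi_\Xi$, so we may regard it as a function $\nu : Q \to \mathbb{Z}$. The next lemma computes $\nu$ from an embedding in a Jacobian. The first step of the proof is the duality between theta functions on complementary subvarieties, as in \cite{mum,bnr}.

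\begin{lemma}\label{lemmult}
Let $i : P \to JX$ be an embedding of $(P,\Xi)$, with dual $q$ and $B = \ker q$. There is a line bundle $\kappa$ of degree $g_X - 1$ on $X$ such that for all $a \in JX$,
\begin{equation*}
\nu(q(a)) = \min_{b \in B} h^0(X , \kappa + a + b).
\end{equation*}
\end{lemma}
\begin{proof}
Since $q$ is surjective, we can choose $\kappa$ so that the theta divisor $\Theta = \{ a \, | \, h^0(\kappa + a) > 0 \}$ satisfies $i^*\mathcal{O}(\Theta) \cong \mathcal{L}$. Translating $\Theta$ by an element of $B$ does not change $i^*\mathcal{O}(\Theta)$. By the seesaw principle, the pullback of $\mathcal{O}(\Theta)$ to $P \times B$ has the form $\mathcal{L} \boxtimes \mathcal{L}_B$. Let $\vartheta \in H^0(\mathcal{L}) \otimes H^0(\mathcal{L}_B)$ be the pullback of the section defining $\Theta$, and let $\vartheta_b \in H^0(\mathcal{L})$ be its restriction to $P \times \{b\}$, which is defined up to scale. If $c \in \ker \varphi_\Xi$, then $i(c) \in B$ and the translate of $\vartheta_b$ by $c$ is a multiple of $\vartheta_{b+i(c)}$. So the span of the $\vartheta_b$ is a non-zero subspace of $H^0(\mathcal{L})$ invariant under the theta group of $\mathcal{L}$. This group acts irreducibly \cite[Chapter 6]{bl}, so the $\vartheta_b$ span $H^0(\mathcal{L})$.\\

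Both sides of the required equality are invariant under $B$, so we may take $a = i(x)$ with $x \in P$. The map $P \times B \to JX$ is \'etale. By Riemann's singularity theorem, $h^0(\kappa + i(x) + b)$ is therefore the order of vanishing of $\vartheta$ at $(x,b)$. This is at least $\nu(x)$ for every $b$, since $\vartheta \in H^0(\mathcal{L}) \otimes H^0(\mathcal{L}_B)$. It is at most the order of $\vartheta_b$ at $x$, which equals $\nu(x)$ for some $b$ because the $\vartheta_b$ span.
\end{proof}

\subsection{Differences of points on a second curve}\label{secmult2}

Now let $\pi : S \to C$ be well ramified, with Prym variety $(P,\Xi)$, and let $i' : P \to JS'$ be any embedding. Let $q' : JS' \to Q$ be its dual and let $u : S' \to Q$ be the composition of an Abel-Jacobi map with $q'$. The curve $u(S')$ generates $Q$. In particular $u$ is not constant.

\begin{proposition}\label{propdivisor}
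There is a dense open subset $U \subseteq S' \times S'$ with the following property. For $(y,y') \in U$ there is a unique effective divisor $D(y,y')$ of degree $n$ on $S$ with class $u(y) - u(y')$. Moreover:
\begin{enumerate}
\item{$D(y,y')$ is not of the form $\pi^*x$ with $x \in C$,}
\item{every effective divisor of degree $2n$ with class $u(y) - u(y')$ is of the form $D(y,y') + \pi^*x$ with $x \in C$.}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y \subseteq JS$ be the inverse image under $q$ of $\{ u(y) - u(y') \, | \, y,y' \in S' \}$. Since $q$ is smooth with connected fibres, $Y$ is irreducible. For $a \in Y$ let $E_a = \pi_*a$. We will show that $E_a$ satisfies the hypotheses of Corollary \ref{corline} for general $a \in Y$.\\

On $S'$, adding $y - y'$ to a line bundle lowers $h^0$ by at most $1$. Lemma \ref{lemmult} for $i'$ then gives $\nu(w + u(y) - u(y')) \ge \nu(w) - 1$ for all $w \in Q$. By Lemma \ref{lemmult} for $i$, this says that
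\begin{equation}\label{equlip}
\min_{b \in B} h^0(S , L + a + b) \ge \min_{b \in B} h^0(S , L + b) - 1
\end{equation}
for all $a \in Y$ and $L \in \Pic^{g_S-1}(S)$, where $B = \pi^*JC$. Take $L = \pi^*M + D_0$, where $M$ has degree $g+1$ and $D_0$ is an effective divisor of degree
\begin{equation*}
g_S - 1 - n(g+1) = \delta - 2n.
\end{equation*}
This number is non-negative, as $\delta \ge 3n-2$. Every line bundle of degree $g+1$ on $C$ has at least two sections, so the right hand side of (\ref{equlip}) is positive. Hence $h^0(a + \pi^*M + D_0) > 0$ for all $D_0$. If $h^0(a + \pi^*M)$ were zero, we would have $h^1(a + \pi^*M) = \delta - 2n$, and for general $D_0$ the line bundle $a + \pi^*M + D_0$ would have no cohomology. We conclude that
\begin{equation}\label{equlower}
f_{E_a}(g+1) \ge 1 \quad \text{for all } a \in Y.
\end{equation}

Next fix a general $M$ of degree $g+2$. By Lemma \ref{lembasic}(5), $h^0(\pi^*M) = 3$ and $h^0(K_S - \pi^*M) > 0$. The Zariski tangent space at $\pi^*M$ to the Brill-Noether locus $W^2_{n(g+2)}(S)$ is the annihilator of the image of
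\begin{equation*}
H^0(\pi^*M) \otimes H^0(K_S - \pi^*M) \to H^0(K_S)
\end{equation*}
\cite[Chapter IV, Proposition 4.2]{acgh}, so it is a proper subspace of $T_0JS$. On the other hand, the Zariski tangent space to $Y$ at $0$ contains $T_0B$, and its image in $T_0Q$ contains $du(T_yS')$ for every $y \in S'$. These subspaces span $T_0Q$, so $T_0Y = T_0JS$. Thus $\pi^*M + Y$ is not contained in $W^2_{n(g+2)}(S)$, and
\begin{equation}\label{equupper}
f_{E_a}(g+2) \le 2 \quad \text{for general } a \in Y.
\end{equation}
The function $f_{E_a}$ depends only on $q(a)$. So there is a dense open $U \subseteq S' \times S'$ such that (\ref{equlower}) and (\ref{equupper}) hold whenever $q(a) = u(y) - u(y')$ with $(y,y') \in U$.\\

For such an $a$, let $F \subset \pi_*a$ be the line subbundle of degree $-1$ given by Corollary \ref{corline}. The inclusion is a section $s$ of $a - \pi^*F$. Let $D(y,y')$ be its divisor, which has degree $n$ and class $q(a)$. If $D(y,y')$ were equal to $\pi^*x$, the inclusion $F \to \pi_*a$ would vanish at $x$. This proves (1). An effective divisor of class $q(a)$ and degree $kn$ is the divisor of a section of $a + \pi^*M$ for some $M \in \Pic^k(C)$. If $k \le 2$, Corollary \ref{corline} shows that this section equals $s \cdot \pi^*t$, where $t$ is a section of the line bundle $F \otimes M$ of degree $k-1$. The case $k=1$ gives the uniqueness of $D(y,y')$ and the case $k=2$ gives (2).
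\end{proof}

\section{Proof of the main theorem}\label{secproof}

We keep the notation of \textsection \ref{secmult2}. By a correspondence we now mean an effective divisor $\Gamma$ on $S' \times S$ containing no fibre of either projection. We write $\Gamma(y)$ for the divisor on $S$ lying over $y \in S'$, and $\Gamma_* : JS' \to JS$ for the induced homomorphism. Each point of $S$ belongs to $\Gamma(y)$ for only finitely many $y$.

\begin{proposition}\label{propcorr}
There are a non-constant morphism $p : S' \to C$ and non-zero correspondences $\Gamma_+ , \Gamma_-$ such that
\begin{equation*}
\Gamma_+(y) + \Gamma_-(y) = \pi^*p(y) \text{ for all } y \in S', \qquad q \circ (\Gamma_\pm)_* = \pm q'.
\end{equation*}
\end{proposition}
\begin{proof}
Choose $y_0 \in S'$ such that $(y,y_0)$ and $(y_0,y)$ lie in $U$ for general $y$. For each sign, the set of $(y,D) \in S' \times \Sym^n S$ with $[D] = \pm (u(y) - u(y_0))$ is closed and has exactly one point over a general $y$. It therefore contains the graph of a morphism $D_\pm : S' \to \Sym^n S$. For general $y$ we have $D_+(y) = D(y,y_0)$ and $D_-(y) = D(y_0,y)$. Separating the fixed and moving parts, write
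\begin{equation*}
D_\pm(y) = Z_\pm + \Gamma_\pm(y),
\end{equation*}
where $Z_\pm$ are effective divisors on $S$ and $\Gamma_\pm$ are correspondences. Then $q \circ (\Gamma_\pm)_* = \pm q'$. In particular $\Gamma_\pm \neq 0$.\\

Let $(y_1,y_2)$ be a general point of $S' \times S'$. The divisor
\begin{equation*}
D_+(y_1) + D_-(y_2) = \Gamma_+(y_1) + \Gamma_-(y_2) + (Z_+ + Z_-)
\end{equation*}
has degree $2n$ and class $u(y_1) - u(y_2)$. By Proposition \ref{propdivisor}(2), it contains a fibre $\pi^*x_0$. The three terms on the right have pairwise disjoint images in $C$, so one of them contains $\pi^*x_0$. By Proposition \ref{propdivisor}(1) it is neither of the first two. Hence $Z = Z_+ + Z_- - \pi^*x_0$ is effective.\\

For every $y$, the divisor $D_+(y) + D_-(y)$ has degree $2n$ and class $0$. By Lemma \ref{lembasic}(3) it is a sum of two fibres, one of which must be $\pi^*x_0$. So there is a point $p(y) \in C$ such that
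\begin{equation*}
\Gamma_+(y) + \Gamma_-(y) + Z = \pi^*p(y).
\end{equation*}
The graph of $p$ is closed, so $p$ is a morphism. It is non-constant because $\Gamma_+ \neq 0$. Thus $Z$ is contained in every fibre of $\pi$, and $Z = 0$.
\end{proof}

\begin{proposition}\label{propgraph}
One of $\Gamma_+ , \Gamma_-$ is the graph of an isomorphism $\phi : S' \to S$.
\end{proposition}
\begin{proof}
Let $m$ be the degree of $p$ and let $j$ be the degree of $\Gamma_+(y)$, so that $1 \le j \le n-1$. Put $f = (\Gamma_+)_*$. By (\ref{equdual}) we have $f^\dagger \circ i = i'$, and therefore
\begin{equation*}
q \circ f \circ f^\dagger \circ i = q' \circ i' = \varphi_\Xi = q \circ i.
\end{equation*}
For $\omega \in V = q^*H^0(\Omega^1_Q)$, it follows that $(f f^\dagger)^*\omega - \omega$ restricts to zero on $P$. That is,
\begin{equation}\label{equforms}
(f f^\dagger)^*\omega - \omega \in \pi^*H^0(K_C).
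\end{equation}

Choose $x \in C$ which is not a branch point of $\pi$ or $p$. Let $z_1 , \dots , z_n \in S$ and $y_1 , \dots , y_m \in S'$ be the points over $x$, and define an $n \times m$ matrix $R$ by $\Gamma_+(y_l) = \sum_k R_{kl} z_k$. The entries of $R$ are $0$ or $1$, and each column has sum $j$. Near $x$ the curve $\Gamma_+$ is a union of sheets of $S' \times_C S$, so each row of $R$ has sum equal to the degree of $\Gamma_+ \to S$.\\

Using a local coordinate at $x$, the values of a $1$-form on $S$ at the points $z_k$ make up a vector in $\mathbb{C}^n$, and similarly on $S'$. On these vectors $f^*$ acts by $R^t$ and $(f^\dagger)^*$ acts by $R$. Let $\Pi$ be the orthogonal projection of $\mathbb{C}^n$ onto the hyperplane of vectors with sum zero. By Lemma \ref{lembasic}(4), every vector in this hyperplane comes from some $\omega \in V$, while forms pulled back from $C$ give vectors in $\ker \Pi$. So (\ref{equforms}) implies that
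\begin{equation}\label{equmatrix}
(\Pi R)(\Pi R)^t = \Pi.
\end{equation}
In particular $\Pi R$ has rank $n-1$. Its $m$ columns add up to zero, because the row sums of $R$ are equal. Hence $m \ge n$. Each column of $\Pi R$ has squared length $j(n-j)/n$, so taking the trace of (\ref{equmatrix}) gives
\begin{equation*}
m \, j(n-j) = n(n-1).
\end{equation*}
Since $m \ge n$ and $j(n-j) \ge n-1$, we must have $m = n$ and $j = 1$ or $n-1$. So one of $\Gamma_\pm$ is the graph of a morphism $\phi : S' \to S$ with $\pi \circ \phi = p$. The degree of $\phi$ is $m/n = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Propositions \ref{propcorr} and \ref{propgraph} give an isomorphism $\phi : S' \to S$ with $q \circ \phi_* = \pm q'$. By (\ref{equdual}), this means that $i' = \pm \phi^* \circ i$.\\

For uniqueness, suppose that $i' = \epsilon \, \phi^* \circ i$ for some isomorphism $\phi$ and sign $\epsilon$. The effective divisor $\phi(y) + \left( \pi^*\pi(\phi(y_0)) - \phi(y_0) \right)$ has degree $n$ and class $\epsilon(u(y) - u(y_0))$, so it equals $D_\epsilon(y)$ for general $y$. Thus $\Gamma_\epsilon$ is the graph of $\phi$. If $n \ge 3$, only one of $\Gamma_+ , \Gamma_-$ can be a graph, so $\epsilon$ and $\phi$ are determined.
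\end{proof}

\begin{proof}[Proof of Corollary \ref{cortorelli}]
An isomorphism $(P,\Xi) \to (P',\Xi')$ gives an embedding of $(P,\Xi)$ in $JS'$. By Theorem \ref{thmmain} it is the restriction of $\pm \phi^*$ for an isomorphism $\phi : S' \to S$. Use $\phi$ to identify $S'$ with $S$. Then $P' = P$, so $C'$ has genus $g$. By Lemma \ref{lembasic}(2), the norm map of $\pi'$ factors through that of $\pi$. If $\pi(z_1) = \pi(z_2)$, it follows that the points $\pi'(z_1)$ and $\pi'(z_2)$ are linearly equivalent, hence equal. Therefore $\pi'$ is the composition of $\pi$ with a morphism $C \to C'$. This morphism has degree $1$, by the Riemann-Hurwitz formula if $g \ge 2$ and by assumption if $g = 1$. The description of $\Aut(P,\Xi)$ follows on taking $\pi' = \pi$ and using the uniqueness in Theorem \ref{thmmain}.
\end{proof}

\section{The differential of the Prym map}\label{secdiff}

We will use Green's $H^0$-lemma \cite[Theorem 4.e.1]{gre}: if $L_1,L_2$ are line bundles on a curve, $L_1$ is base point free and $h^1(L_2 - L_1) \le h^0(L_1) - 2$, then $H^0(L_1) \otimes H^0(L_2) \to H^0(L_1+L_2)$ is surjective.

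\begin{lemma}\label{lemnoether}
If $\pi$ is well ramified, then $V \otimes H^0(K_S) \to H^0(2K_S)$ is surjective.
\end{lemma}
\begin{proof}
Let $M$ be a general line bundle of degree $g+1$ on $C$, and put $L = \pi^*M$ and $A = K_S - L$. By Lemma \ref{lembasic}(5), $|L|$ is a base point free pencil pulled back from $C$, and $h^0(A) = \delta - 2(n-1)$. The trace of a section of $A$ lies in $H^0(K_C - M) = 0$, so $H^0(A) \cdot H^0(L) \subseteq V$. The base point free pencil trick gives $H^0(L) \cdot H^0(K_S) = H^0(K_S + L)$. Hence
\begin{equation}\label{equimage}
V \cdot H^0(K_S) \supseteq H^0(A) \cdot H^0(K_S + L).
\end{equation}

For general $M_1$ of degree $g+2$ we have $0 < h^0(K_S - \pi^*M_1) \le h^0(A) - 1$, and subtracting a general fibre lowers this dimension again. Since $2M$ is general of degree $2g+2 \ge g+3$, we get $h^0(A - L) \le h^0(A) - 2$. Let $Z_M$ be the base divisor of $|A|$. Green's lemma then applies to $L_1 = A - Z_M$ and $L_2 = K_S + L$, and shows that the right hand side of (\ref{equimage}) is $H^0(2K_S - Z_M)$.\\

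The line bundle $L + Z_M$ is special and has $2 + \deg Z_M$ sections. By Clifford's theorem, $\deg Z_M \le \deg L - 2 < g_S - 1$. Next fix $z \in S$ and put $x = \pi(z)$. For general $M$, all sections of $\pi^*M(x)$ come from $C$, so those vanishing on the non-zero divisor $\pi^*x - z$ vanish on $\pi^*x$. Thus $h^0(L+z) = 2$, which means that $z \notin Z_M$. We can therefore choose general $M,M'$ with $Z_M$ and $Z_{M'}$ disjoint. The degree bound gives $H^1(2K_S - Z_M - Z_{M'}) = 0$, so $H^0(2K_S - Z_M)$ and $H^0(2K_S - Z_{M'})$ together span $H^0(2K_S)$.
\end{proof}

\begin{proposition}\label{propinf}
Consider a family of coverings over a complex manifold, and a tangent vector $v$ at a point where the covering $\pi : S \to C$ is well ramified. If the derivative of the period map of the Prym varieties vanishes on $v$, then so does the Kodaira-Spencer map of the curves $S$.
\end{proposition}
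\begin{proof}
Let $\xi \in H^1(S,T_S)$ be the Kodaira-Spencer class of $v$. The variation of Hodge structure on $H^1(S,\mathbb{Q})$ is the direct sum of $\pi^*H^1(C,\mathbb{Q})$ and the kernel of the trace. The second summand is isomorphic to $H^1(P,\mathbb{Q})$ and its $(1,0)$-part is $V$. So the hypothesis says that cup product with $\xi$ is zero as a map $V \to H^1(\mathcal{O}_S)$. By Serre duality, $\xi$ annihilates $V \cdot H^0(K_S)$. Lemma \ref{lemnoether} now gives $\xi = 0$.
\end{proof}

\section{Hurwitz spaces and the Hitchin system}\label{secapp}

\subsection{Simply branched coverings}\label{sechurwitz}

The space $\mathcal{H}_{g,n,r}$ is \'etale over the moduli stack of curves of genus $g$ with $r$ unordered marked points, so it is smooth. For $r \ge 2n$, the coverings of a fixed curve form a connected family \cite{ghs}, and hence $\mathcal{H}_{g,n,r}$ is irreducible. The next proof uses degeneration to a nodal covering, a standard tool in the study of Tschirnhausen bundles \cite{dp,clv}.

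\begin{lemma}\label{lemgeneral}
If $r > 6(n-1)$, the well ramified coverings form a dense open subset of $\mathcal{H}_{g,n,r}$.
\end{lemma}
\begin{proof}
The subset is Zariski open by semicontinuity, so it suffices to find one point in it. Choose disjoint reduced divisors $\Delta_1 , \dots , \Delta_{n-1}$ on $C$, each of degree at least $3$, with total degree $r/2$. Take copies $C_0 , \dots , C_{n-1}$ of $C$ and glue $C_k$ to $C_0$ along $\Delta_k$. This gives a nodal curve with a map $\pi_0 : S_0 \to C$ satisfying
\begin{equation*}
(\pi_0)_*\mathcal{O}_{S_0} \cong \mathcal{O}_C \oplus \mathcal{O}_C(-\Delta_1) \oplus \dots \oplus \mathcal{O}_C(-\Delta_{n-1}).
\end{equation*}
So $h^0(\pi_0^*M) = 3$ for general $M$ of degree $g+2$. Over a coordinate disc $|z| < 1$ about a point of $\Delta_k$, the curve $C_0 \cup C_k$ is given by $w^2 = z^2$. Replace it by $w^2 = z^2 - t$ with $|t| < 1/4$. Over $1/2 < |z| < 1$ this still consists of two disjoint sheets, so it can be glued to the rest of $S_0$. Doing this at every node gives a flat family of coverings $\pi_t : S_t \to C$. For $t \neq 0$ the curve $S_t$ is smooth and connected, there are $r$ simple branch points, and the monodromy group contains the transpositions $(0 \, k)$. By semicontinuity $h^0(\pi_t^*M) = 3$ for small $t$.
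\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhurwitz}]
By Corollary \ref{cortorelli}, a well ramified covering is the only point in its fibre of $\mathcal{P}_{g,n,r}$. So (2) follows from Lemma \ref{lemgeneral}. A covering with monodromy group $\mathfrak{S}_n$ has no intermediate coverings. If $r > 2n(n-1)$, Proposition \ref{propcriterion} therefore shows that every point of $\mathcal{H}_{g,n,r}$ is well ramified, and $\mathcal{P}_{g,n,r}$ is injective.\\

By Proposition \ref{propinf}, it remains to show that the Kodaira-Spencer map of the curves $S$ is injective. The tangent space to $\mathcal{H}_{g,n,r}$ at $\pi$ is $H^1(C,T_C(-\Delta))$, where $\Delta$ is the branch divisor. A local vector field on $C$ lifts holomorphically to $S$ exactly when it vanishes on $\Delta$, and the Kodaira-Spencer map is induced by the resulting inclusion $T_C(-\Delta) \to \pi_*T_S$. Inside $\pi_*\pi^*T_C = T_C \oplus (T_C \otimes \mathcal{E})$ we thus have $\pi_*T_S \cap T_C = T_C(-\Delta)$. So the cokernel of the inclusion is a subsheaf of $T_C \otimes \mathcal{E}$, which has no sections by Lemma \ref{lembasic}(1). Hence the map on $H^1$ is injective.
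\end{proof}

\subsection{Spectral coverings}\label{secspectral}

Let $N$ be a line bundle of positive degree on $C$ and let $\lambda$ be the tautological section on its total space. Suppose that the curve $S_a$ given by $\lambda^n + a_2\lambda^{n-2} + \dots + a_n = 0$ is smooth. For the projection $\pi : S_a \to C$ we have $\pi_*\mathcal{O}_{S_a} \cong \bigoplus_{k=0}^{n-1} N^{-k}$ \cite{bnr}. So $S_a$ is connected and
\begin{equation}\label{equspectral}
\mathcal{E} \cong N^{-1} \oplus N^{-2} \oplus \dots \oplus N^{-(n-1)}, \qquad r = n(n-1) \deg N.
\end{equation}

\begin{proposition}\label{propspectral}
The covering $\pi : S_a \to C$ determines the triple $(C,N,a)$ up to isomorphism. If $\deg N \ge 3$ and $(n,\deg N) \neq (2,3)$, then $\pi$ is well ramified.
\end{proposition}
\begin{proof}
The section $\lambda$ has trace zero, so it defines an inclusion $N^{-1} \to \mathcal{E}$. By (\ref{equspectral}), its image is the unique line subbundle of $\mathcal{E}$ of maximal degree. Hence $\pi$ determines the pair $(N,\lambda)$ up to isomorphism, and the $a_j$ are the coefficients of the characteristic polynomial of $\lambda$. If $\deg N \ge 3$ and $M$ is general of degree $g+2$, then each summand of $\mathcal{E} \otimes M$ is a general line bundle of degree at most $g-1$ and has no sections. Lastly, $r > 6(n-1)$ is equivalent to $n \deg N > 6$.
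\end{proof}

Taking $a_2 = \dots = a_{n-1} = 0$ and applying Corollary \ref{cortorelli}, we obtain the global version of the result of Lange and Ortega mentioned in the introduction.

\begin{corollary}
Let $n \ge 3$ and $g \ge 1$. Let $\Delta$ be a reduced divisor of degree at least $3n$ on $C$ and let $N^n \cong \mathcal{O}_C(\Delta)$. Among such triples, $(C,\Delta,N)$ is determined by the polarised Prym variety of the associated cyclic covering of degree $n$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmhitchin}]
If $\tau$ and $c$ exist, then the spectral coverings are isomorphic and so are their Prym varieties. Conversely, suppose that $(P_a,\Xi_a) \cong (P_{a'},\Xi_{a'})$. Since $\deg K_C \ge 4$, the covering $S_a \to C$ is well ramified. By Corollary \ref{cortorelli} the two spectral coverings are isomorphic. In particular $n = n'$. Proposition \ref{propspectral} then gives an isomorphism $\tau : C' \to C$ and an isomorphism $\tau^*K_C \cong K_{C'}$ carrying $a$ to $a'$. The latter is a constant multiple of the natural isomorphism, so $a'_j = c^j\tau^*a_j$ for some $c \in \mathbb{C}^*$.
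\end{proof}

\begin{remark}
For fixed $C$ of genus at least $3$, Theorem \ref{thmhitchin} says that the fibres of the period map $a \mapsto (P_a,\Xi_a)$ on $\mathcal{A}_n^{\rm reg}(C)$ are the orbits of $\mathbb{C}^* \times \Aut(C)$. Baraglia \cite[Lemma 4.2]{bar} showed that the kernel of the Kodaira-Spencer map of the curves $S_a$ is the tangent line to the $\mathbb{C}^*$-orbit. With Proposition \ref{propinf}, this shows that the differential of the period map has the same kernel. This infinitesimal statement is essentially \cite[Lemma 4.3]{bar}.
\end{remark}

\subsection{Coverings with the same Prym variety}\label{seccounter}

We finish by showing that the hypothesis of Proposition \ref{propcriterion} cannot be replaced by a lower bound on $r$ alone, even if one requires the norm map to have connected kernel.

\begin{proposition}
There is an integer $n$ such that, for every even $r \ge 18$, there exist two non-isomorphic degree $n$ coverings of elliptic curves, with ramification divisors of degree $r$ and with $\ker(\Nm)$ connected, whose polarised Prym varieties are isomorphic.
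\end{proposition}
\begin{proof}
Let $E = \mathbb{C}/\mathbb{Z}[\sqrt{-2}]$. There is a curve $X$ of genus $2$ with $JX \cong E \times E$ as unpolarised abelian varieties \cite{hn}. The group $\Hom(E,JX) \cong \mathbb{Z}[\sqrt{-2}]^2$ has rank $4$, and the degree $m(w)$ of the pullback by $w$ of the principal polarisation is a positive definite quadratic form on it. The injective homomorphisms are the coprime pairs, which have positive density. So the number of injective $w$ with $m(w) \le t$ grows like $t^2$, while there are at most $16t$ possibilities for $m(w)$ and the class of $w$ modulo $2$. Only $\pm w$ have the same image as $w$, and $\Aut(X)$ is finite. Hence there are injective $w_1,w_2$, congruent modulo $2$, with $m(w_1) = m(w_2) = m$, such that no automorphism of $X$ carries $w_1(E)$ to $w_2(E)$. Put $n = 2m$.\\

For $k = 1,2$, the map $X \to JX/w_k(E)$ has degree $m$. Let $\sigma : S \to X$ be a ramified double covering with $2g_S - 2 = r$, and let $\pi_k : S \to JX/w_k(E)$ be the composition. The kernel $P_\sigma$ of $\Nm_\sigma$ is connected, and hence so is $P_k = \ker(\Nm_{\pi_k}) = \Nm_\sigma^{-1}(w_k(E))$. The isogeny
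\begin{equation*}
P_\sigma \times E \to P_k, \qquad (x,e) \mapsto x + \sigma^*w_k(e)
\end{equation*}
has kernel $\{ (-\sigma^*w_k(e) , e) \, | \, 2e = 0 \}$. It pulls back the polarisation of $P_k$ to the product of the polarisation of $P_\sigma$ and the polarisation of degree $2m$ on $E$. Neither the kernel nor this product depends on $k$, so $P_1 \cong P_2$ as polarised abelian varieties.\\

An isomorphism between $\pi_1$ and $\pi_2$ would be an automorphism of $S$ carrying $P_1$ to $P_2$. Since $g_S \ge 10$, the Castelnuovo-Severi inequality shows that $S$ has only one involution with quotient of genus $2$. The automorphism would therefore descend to $X$ and carry $w_1(E)$ to $w_2(E)$, a contradiction.
\end{proof}

\end{document}
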